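\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, hyperref}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem*{cnjctr}{Conjecture}
\numberwithin{equation}{section}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{NamedTheorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}

\begin{document}
\title{Progressions of prime clusters and Chen primes with smooth common difference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Pintz has shown that some fixed pattern of $m$ consecutive primes recurs along arbitrarily long arithmetic progressions, and Zhou has found arbitrarily long progressions of primes $p$ for which $p+2$ has at most two prime factors. We show that in both cases there are infinitely many progressions of any given length whose common difference has all its prime factors below a constant. More generally, a positive proportion of a sifted set of any dimension contains a progression whose common difference is a bounded multiple of an element of a prescribed set. This set need only have polylogarithmic size and satisfy a weak condition of non-concentration in residue classes.
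\end{abstract}
\maketitle

\section{Introduction}
We would like to know how much control one can have over the common difference of an arithmetic progression of twin primes. The prime $k$-tuples conjecture predicts that the difference can be held fixed.
\begin{cnjctr}
For every $k$ there is a $d\ge 1$ such that, for infinitely many $n$, all of the numbers $n+jd$ and $n+jd+2$ with $0\le j<k$ are prime.
\end{cnjctr}
This is open for every $k$, so it is natural to replace twin primes by one of the two known approximations to them.

The first is the set of \textit{Chen primes}, the primes $p$ for which $p+2$ has at most two prime factors. Chen \cite{Chen} proved that this set is infinite. Green and Tao \cite{GTChen} found three-term progressions in it, and Zhou \cite{Zhou} found progressions of every length by the method of \cite{GT}.

The second is the set of bounded clusters of primes provided by Zhang \cite{Zhang}, Maynard \cite{MaynardGaps} and Tao. Pintz \cite{PintzPatterns} proved that for every $m$ there is a pattern of $m$ consecutive primes which recurs along arbitrarily long progressions.

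These theorems do not restrict the prime factors of the common difference. Other kinds of restriction have been studied for progressions of single primes. Tao and Ziegler \cite{TZPoly,TZNarrow} showed that, among the primes up to $N$, the difference can be a polynomial value and can be as small as $(\log N)^{O(1)}$. Shao \cite{Shao1,Shao2} made the exponent explicit, his current bound for $k\ge 3$ terms being
\begin{equation}
d\ll(\log N)^{k2^{k-3}+\epsilon}.
\end{equation}
Han, Rahimi and Yang \cite{HRY} treated three-term progressions whose difference has restricted digits.

We call an integer \textit{$y$-smooth} if it has no prime factor larger than $y$. We will show that in the theorems of Zhou and Pintz the difference can be taken $y$-smooth, with $y$ independent of the size of the primes.

There are two difficulties. For fixed $y$ there are only $(\log N)^{O(1)}$ such differences up to $N$, and they lack the additive structure on which the usual Cauchy--Schwarz arguments depend. Once this is overcome, the usual construction of a dense model asks for correlation estimates whose order depends on the density of our set relative to a sieve majorant. That density decreases as the order increases, so the argument becomes circular. We escape from this by using majorants of all orders together, which is possible because Selberg's weights are concentrated on almost-primes.

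\section{Initial Hypotheses}
Let $\mathcal{H}=\{h_1,\dots,h_\kappa\}$ be a set of $\kappa\ge 1$ non-negative integers, and let $\eta>0$. We look for progressions in subsets of
\begin{equation}
\mathcal{R}(N;\mathcal{H},\eta)=\Bigl\{1\le n\le N:\ \prod_{i=1}^\kappa(n+h_i)\text{ has no prime factor less than }N^\eta\Bigr\}.
\end{equation}
The differences will come from a set $U$ of integers subject to the following condition.

\begin{NamedTheorem}[Hypothesis D($N,C,w$)]
We have $U\subseteq[1,N^{1/2}]$ and $\#U\ge(\log N)^C$. For every prime $p$ with $w<p\le\log N$, each residue class modulo $p$ contains at most $\#U/(\log p)^C$ elements of $U$.
\end{NamedTheorem}

The combinatorial part of our argument takes place in a more general setting. For $C=1,2,\dots$ let $G=G_C$ be a finite abelian group and let $U=U_C$ be a non-empty subset of $G$. In this setting a `function on $G$' means a sequence of real functions, one for each $C$. Implied constants are independent of $C$, and $o(1)$ refers to $C\to\infty$. We write $\E$ for the average over a finite set.

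Suppose that we are given functions $\nu_1,\nu_2,\dots$ on $G$, all at least $1/2$ everywhere. We call a function $g$ \textit{tame} if $|g|\ll_q\nu_q$ for every sufficiently large $q$. The tame functions form a vector space containing the bounded functions.

\begin{NamedTheorem}[Hypothesis M]
The following hold for each fixed $q\ge 1$.
\begin{enumerate}
\item[(M1)] For any fixed $t$ and fixed distinct vectors $\mathbf{a}_1,\dots,\mathbf{a}_r\in\Z^t$ with $r\le q$,
\[\E_{x\in G}\,\E_{\mathbf{u}\in U^t}\prod_{j=1}^r\nu_q(x+\mathbf{a}_j\cdot\mathbf{u})=1+o(1).\]
\item[(M2)] For every $\epsilon>0$ there is a tame function $\nu'$ with $0\le\nu'\le\nu_q$ and
\[\E_{x\in G}\bigl(\nu_q(x)-\nu'(x)\bigr)\le\epsilon+o(1).\]
\end{enumerate}
\end{NamedTheorem}

\section{Statement of Results}
\begin{thrm}\label{thrm:Clusters}
For every $m\ge 2$ there are integers $g_1<\dots<g_m$ with the following property. For every $k\ge 2$ there is a constant $y$ such that, for infinitely many $n$, there is a $y$-smooth integer $d\ge 1$ for which
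\[n+jd+g_1,\quad n+jd+g_2,\quad\dots,\quad n+jd+g_m\]
are consecutive primes for each $j=0,\dots,k-1$.
\end{thrm}

\begin{thrm}\label{thrm:Chen}
For every $k\ge 2$ there is a constant $y$ such that there are infinitely many $k$-term arithmetic progressions of Chen primes with positive $y$-smooth common difference.
\end{thrm}

We deduce both from the following result.

\begin{thrm}\label{thrm:Sifted}
Let $k\ge 2$, $\mathcal{H}$ and $\eta,\delta>0$ be given. There is a positive integer $C$ such that the following holds for every $w\ge C$ and all $N$ sufficiently large in terms of $k,\mathcal{H},\eta,\delta,w$. Put $W=\prod_{p\le w}p$. Suppose that $U$ satisfies Hypothesis D($N,C,w$), and that
\[A\subseteq\mathcal{R}(N;\mathcal{H},\eta),\qquad\#A\ge\frac{\delta N}{(\log N)^\kappa}.\]
Then $A$ contains a $k$-term arithmetic progression with difference $cWu$, for some integer $1\le c\le C$ and some $u\in U$.
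\end{thrm}

This in turn rests on a transference principle.

\begin{thrm}\label{thrm:Transfer}
Assume Hypothesis M. Let $k\ge 2$, and let $f\ge 0$ be a tame function with $\E_xf(x)\gg 1$. Then there is a fixed integer $c\ge 1$ such that
\[\limsup_{C\to\infty}\ \E_{x\in G}\,\E_{u\in U}\prod_{j=0}^{k-1}f(x+jcu)>0.\]
\end{thrm}

Our proofs use compactness and give no numerical values for $y$ or $C$. They do not produce a fixed common difference.

\section{Proof of Theorems \ref{thrm:Clusters} and \ref{thrm:Chen}}
In this section we assume Theorem \ref{thrm:Sifted}.

\begin{lmm}\label{lmm:Smooth}
Given $k,\mathcal{H},\eta,\delta$, there is a constant $y$ such that, for all large $N$, every $A\subseteq\mathcal{R}(N;\mathcal{H},\eta)$ with $\#A\ge\delta N(\log N)^{-\kappa}$ contains a $k$-term progression with positive $y$-smooth difference.
\end{lmm}
\begin{proof}
Let $C$ be given by Theorem \ref{thrm:Sifted}. Take any $s=C+1$ distinct primes $p_1,\dots,p_s$, with product $Q$, and put
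\[L=\Bigl\lfloor\frac{\log N}{2\log Q}\Bigr\rfloor,\qquad U=\{p_1^{e_1}\cdots p_s^{e_s}:0\le e_i<L\}.\]
Then $U\subseteq[1,N^{1/2}]$, and $\#U=L^s\ge(\log N)^C$ for large $N$.

Let $p$ be a prime with $Q<p\le\log N$, and put $\ell=\lfloor\log p/\log Q\rfloor$, so that $1\le\ell\le L$ for large $N$. Suppose that the exponents of two distinct elements of $U$ differ by less than $\ell$ in every coordinate. After their greatest common divisor is removed, they become distinct positive integers less than $Q^\ell\le p$. They are therefore incongruent modulo $p$. It follows that a residue class modulo $p$ contains at most
\[\lceil L/\ell\rceil^s\le\#U\Bigl(\frac{4\log Q}{\log p}\Bigr)^{C+1}\]
elements of $U$. Hence Hypothesis D($N,C,w$) holds for a suitable constant $w\ge\max(C,Q)$. All of the differences $cWu$ are $w$-smooth, so we may take $y=w$.
\end{proof}

The elements of $\mathcal{R}(N;\mathcal{H},\eta)$ other than $1$ are at least $N^\eta-O(1)$. Applying the lemma for infinitely many $N$ to sets not containing $1$ therefore gives infinitely many different first terms.

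For Theorem \ref{thrm:Chen} we quote Chen's theorem in the following form (see \cite{Chen} and \cite[Section 6]{GTChen}). For large $N$ there are $\gg N(\log N)^{-2}$ primes $p\in(N/2,N]$ such that $p+2$ has at most two prime factors, each at least $N^{1/10}$. These primes lie in $\mathcal{R}(N;\{0,2\},1/10)$, and Lemma \ref{lmm:Smooth} gives the theorem.

For Theorem \ref{thrm:Clusters} we quote Pintz's refinement \cite{PintzPatterns} of the Maynard--Tao theorem. For each $m$ there are a set $\mathcal{H}$ and a constant $\eta>0$ such that, for large $N$, there are $\gg N(\log N)^{-\kappa}$ integers $n\in\mathcal{R}(N;\mathcal{H},\eta)$ for which at least $m$ of the $n+h_i$ are prime.

We discard $n=1$, and those $n$ for which $n+g$ is prime for some $g\notin\mathcal{H}$ with $0\le g\le\max\mathcal{H}$. By the upper bound sieve in dimension $\kappa+1$, this removes $O(N(\log N)^{-\kappa-1})$ integers. For each remaining $n$, the $m$ smallest primes among the $n+h_i$ are consecutive primes. By the pigeonhole principle there are $g_1<\dots<g_m$ in $\mathcal{H}$ such that, for infinitely many $N$, these primes are $n+g_1,\dots,n+g_m$ for $\gg N(\log N)^{-\kappa}$ values of $n$. This choice does not involve $k$, and Lemma \ref{lmm:Smooth} completes the proof.

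We remark that the primes $p_1,\dots,p_s$ were arbitrary, and that one value of $c$ must occur infinitely often. So in both theorems the difference can be taken to be a fixed integer times a product of powers of any $s$ prescribed primes, provided that $s$ is large enough in terms of $k$ and $m$.

\section{Proof of Theorem \ref{thrm:Sifted}}
In this section we assume Theorem \ref{thrm:Transfer}. Suppose that Theorem \ref{thrm:Sifted} fails for some $k,\mathcal{H},\eta,\delta$. Then for each $C$ there is a $w\ge C$ for which there are counterexamples $(A,U)$ with $N$ arbitrarily large. We select one with $N$ so large that $w,W\le\log\log N$ and $w<N^\eta$. Implied constants may depend on all fixed parameters.

The set $A$ is covered by the classes $b\pmod W$ for which $\prod_i(b+h_i)$ is coprime to $W$. There are $O(W(\phi(W)/W)^\kappa)$ of these, and we choose $0\le b<W$ so that its class contains as many elements of $A$ as possible. Put
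\[B=\frac{\phi(W)}{W}\log N,\qquad M=3\lceil N/W\rceil,\qquad G=\Z/M\Z.\]
We represent elements of $G$ by integers $0\le x<M$, and regard $U$ as a subset of $G$. Define
\begin{equation}
f(x)=\begin{cases}B^\kappa,\qquad&Wx+b\in A,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Then $\E_xf(x)\gg 1$, and $f$ is supported on $[0,M/3]$.

It is enough to construct functions $\nu_q$ which satisfy Hypothesis M and make $f$ tame. Indeed, Theorem \ref{thrm:Transfer} then gives a fixed $c$ such that, for infinitely many $C$, the support of $f$ contains a $k$-term progression modulo $M$ with difference $cu$ for some $u\in U$. For large $C$ we have $c\le C$ and $0<cu<M/3$, so this is a progression of integers. Thus $A$ contains a progression with difference $cWu$, which is a contradiction.

Fix a smooth function $\chi:\mathbb{R}\to[0,1]$ supported on $[-1,1]$ with $\chi(0)=1$, and put $c_\chi=\int_0^\infty\chi'(t)^2dt$. For $R$ a fixed positive power of $N$, we let
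\begin{equation}
\beta=\frac{\phi(W)}{W}\log R,\qquad\Lambda_R(n)=\frac{\beta}{c_\chi}\Biggl(\sum_{d|n}\mu(d)\chi\Bigl(\frac{\log d}{\log R}\Bigr)\Biggr)^2.
\end{equation}
We estimate correlations of these weights by the method of \cite[Appendix D]{GTLinear}. Part (iii) below expresses their concentration on almost-primes, in the form used by Pintz \cite{PintzTwin} and Maynard \cite[Section 4]{MaynardAlmost}.

\begin{lmm}\label{lmm:Sieve}
Fix $\ell\ge 1$. Let $b_1,\dots,b_\ell$ be integers coprime to $W$, and let $I$ be a finite interval of integers. Then
\begin{equation}\label{eq:Correlation}
\sum_{x\in I}\prod_{j=1}^\ell\Lambda_R(Wx+b_j)=\mathfrak{M}\,\#I+O\bigl(R^{2\ell}(\log N)^\ell\bigr),
\end{equation}
where $\mathfrak{M}$ is independent of $I$. For large $C$ the following hold uniformly in the $b_j$.
\begin{enumerate}
\item[(i)] $\mathfrak{M}\ll(\log N)^{O(1)}$.
\item[(ii)] If $\Delta=\prod_{i<j}(b_i-b_j)\ne 0$ and $\sigma=\sum_{p>w,\,p|\Delta}1/p$, then
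\[\mathfrak{M}=1+O\bigl((\sigma+o(1))e^{O(\sigma)}\bigr).\]
\item[(iii)] If $\Delta\ne0$, $\sigma=0$ and $p_0>w$ is prime, then the terms of \eqref{eq:Correlation} with $p_0|Wx+b_1$ contribute
\[\ll\frac{(\log p_0)^2}{p_0(\log R)^2}\#I+R^{2\ell}(\log N)^\ell.\]
\end{enumerate}
\end{lmm}
\begin{proof}
Expanding the squares gives at most $R^{2\ell}$ terms, indexed by square-free $d_j,d_j'\le R$. The conditions $[d_j,d_j']|Wx+b_j$ either are insoluble or define a single residue class modulo the least common multiple of all the $d_j,d_j'$. This gives \eqref{eq:Correlation} with $\mathfrak{M}\ll\beta^\ell\prod_{p\le R}(1+4^\ell/p)$, which proves (i).

Write $e^t\chi(t)=\int\rho(\xi)e^{-it\xi}d\xi$, where $\rho$ is a Schwartz function, and put $z_j=(1+i\xi_j)/\log R$ and $z_j'=(1+i\xi_j')/\log R$. Then
\begin{equation}\label{eq:Euler}
\mathfrak{M}=\Bigl(\frac{\beta}{c_\chi}\Bigr)^\ell\int_{\mathbb{R}^{2\ell}}\prod_{p>w}E_p\prod_{j=1}^\ell\rho(\xi_j)\rho(\xi_j')\,d\xi_j\,d\xi_j',
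\end{equation}
where
\[E_p=1+\frac1p\sum_{J}\Bigl(\prod_{j\in J}(1-p^{-z_j})(1-p^{-z_j'})-1\Bigr).\]
Here $J$ runs over the blocks of the partition of $\{1,\dots,\ell\}$ according to the value of $b_j$ modulo $p$. Let
\[E_p^*=\prod_{j=1}^\ell\frac{(1-p^{-1-z_j})(1-p^{-1-z_j'})}{1-p^{-1-z_j-z_j'}}.\]
The ratio $E_p/E_p^*$ is $1+O(p^{-2})$ if $p\nmid\Delta$, and is $1+O(p^{-1})$ in all cases. Therefore
\begin{equation}\label{eq:Compare}
\prod_{p>w}E_p=\Bigl(1+O\bigl((\sigma+w^{-1})e^{O(\sigma)}\bigr)\Bigr)\prod_{j=1}^\ell\frac{\zeta_w(1+z_j+z_j')}{\zeta_w(1+z_j)\zeta_w(1+z_j')},
\end{equation}
where $\zeta_w(s)=\prod_{p>w}(1-p^{-s})^{-1}$.

Let $z=(a+i\xi)/\log R$ with $a\in\{1,2\}$. Since $w\le\log\log N$, we have $\zeta_w(1+z)\sim\beta/(a+i\xi)$ for fixed $\xi$. For all $\xi$, Mertens' estimates give
\[\sum_p\bigl|p^{-1-z}-p^{-1-1/\log R}\bigr|\ll\sum_p\frac{\min\bigl(1,(1+|\xi|)\log p/\log R\bigr)}{p^{1+1/\log R}}\ll\log(2+|\xi|),\]
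and so $|\zeta_w(1+z)/\beta|^{\pm1}\ll(2+|\xi|)^{O(1)}$. We may therefore insert \eqref{eq:Compare} into \eqref{eq:Euler} and use dominated convergence. Part (ii) follows, because
\[\iint\frac{(1+i\xi)(1+i\xi')}{2+i\xi+i\xi'}\rho(\xi)\rho(\xi')\,d\xi\,d\xi'=\int_0^\infty\chi'(t)^2dt=c_\chi.\]

In (iii) the only change to the main term is that the factor $E_{p_0}\asymp 1$ is replaced by
\[\frac{(1-p_0^{-z_1})(1-p_0^{-z_1'})}{p_0}\ll\frac{(\log p_0)^2}{p_0(\log R)^2}(1+|\xi_1|)(1+|\xi_1'|).\]
The same bounds for $\zeta_w$ then give the result.
\end{proof}

For $q\ge 1$ we take $R=N^{1/(8\kappa q)}$ and define, for $0\le x<M$,
\begin{equation}
\tilde\nu_q(x)=\prod_{i=1}^\kappa\Lambda_R(Wx+b+h_i),\qquad\nu_q=\frac{1+\tilde\nu_q}{2}.
\end{equation}
For $\theta>0$ let $\mathbf{1}_\theta$ be the indicator function of those $x$ for which $\prod_i(Wx+b+h_i)$ has no prime factor less than $N^\theta$. If $q>1/(8\kappa\theta)$ then $\tilde\nu_q\gg B^\kappa$ at all such $x$. Thus $B^\kappa\mathbf{1}_\theta$ is tame for each fixed $\theta$, and in particular $f$ is tame.

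\textit{Verification of (M2).} Let $\nu'=(1+\tilde\nu_q\mathbf{1}_\theta)/2$ with $0<\theta<1/2$. When $\mathbf{1}_\theta(x)=1$, each $Wx+b+h_i$ has $O_\theta(1)$ divisors. Hence $\tilde\nu_q\mathbf{1}_\theta\ll B^\kappa\mathbf{1}_\theta$, and $\nu'$ is tame. By Lemma \ref{lmm:Sieve}(iii),
\[\E_x(\nu_q-\nu')\ll\sum_{w<p<N^\theta}\frac{(\log p)^2}{p(\log R)^2}+\frac{N^{\theta+1/4}(\log N)^\kappa}{M}\ll\theta^2+o(1).\]
The implied constants here do not depend on $\theta$, so (M2) follows on taking $\theta$ small.

\textit{Verification of (M1).} By expanding the product, it suffices to treat $\tilde\nu_q$. For large $C$ we have $|\mathbf{a}_j\cdot\mathbf{u}|<M$. The representative of $x+\mathbf{a}_j\cdot\mathbf{u}$ is then $x+\mathbf{a}_j\cdot\mathbf{u}+e_jM$, with $e_j\in\{-1,0,1\}$. For given $\mathbf{u}$, the $x$ which give a particular vector $(e_j)$ form an interval. On this interval we apply Lemma \ref{lmm:Sieve} to the $\kappa r$ integers
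\[b_{ij}=b+h_i+W(\mathbf{a}_j\cdot\mathbf{u}+e_jM).\]
The error term in \eqref{eq:Correlation} is $o(M)$. So it suffices to show that $\E_{\mathbf{u}}|\mathfrak{M}-1|=o(1)$ for each fixed $(e_j)$.

For $i\ne i'$ the difference $b_{ij}-b_{i'j}$ is a fixed non-zero integer. For $j\ne j'$ the difference $b_{ij}-b_{i'j'}$ involves some coordinate of $\mathbf{u}$, with coefficient $W$ times a fixed non-zero integer. For large $C$ none of these fixed integers has a prime factor greater than $w$. We fix the other coordinates and use Hypothesis D($N,C,w$). This shows that $\Delta=0$ for a proportion $O((\log N)^{-C})$ of the $\mathbf{u}$. It also shows that a given prime $p\in(w,\log N]$ divides $\Delta$ for a proportion $O((\log p)^{-C})$ of the $\mathbf{u}$.

By Lemma \ref{lmm:Sieve}(i), the $\mathbf{u}$ with $\Delta=0$ contribute $o(1)$. Otherwise $\Delta\ll N^{O(1)}$ has $O(\log N/\log\log N)$ prime factors exceeding $\log N$, and these contribute $o(1)$ to $\sigma$. Let $\sigma'$ be the rest of $\sigma$. Introducing the primes in increasing order, we find for any fixed $K>0$ that
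\[e^{K\sigma'}-1\le\sum_{\substack{w<p\le\log N\\p|\Delta}}(e^{K/p}-1)\exp\Bigl(K\sum_{p'<p}\frac1{p'}\Bigr)\ll\sum_{\substack{w<p\le\log N\\p|\Delta}}\frac{(\log p)^K}{p}.\]
The average of this over $\mathbf{u}$ is $\ll\sum_{p>w}(\log p)^{K-C}/p=o(1)$. Lemma \ref{lmm:Sieve}(ii) now gives $\E_{\mathbf{u}}|\mathfrak{M}-1|=o(1)$. This verifies Hypothesis M, and Theorem \ref{thrm:Sifted} follows.

\section{Proof of Theorem \ref{thrm:Transfer}}
We first replace $f$ by a square-integrable model, which may be unbounded and may change sign. We then show that the part of this model which is relevant to progressions is non-negative and bounded.

We begin with a generalised von Neumann inequality which needs no structure in $U$. The induction is in the spirit of Bergelson's PET method \cite{Bergelson}. The point is that a translation by a multiple of one variable leaves the coefficients of all the other variables unchanged.

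\begin{lmm}\label{lmm:vonNeumann}
Let $n\ge 1$, let $q\ge q_0(n)=(2n+1)2^{2^{n+1}}$, and write $\nu=\nu_q$. Let $S,S'\subset\Z\setminus\{0\}$ be fixed sets of size at most $n$, and suppose that $|F_s|,|F_s'|\ll\nu$. Then
\[\E_{x}\,\E_{u_1,u_2\in U}(\nu(x)-1)\prod_{s\in S}F_s(x+su_1)\prod_{s\in S'}F_s'(x+su_2)=o(1).\]
\end{lmm}
\begin{proof}
We consider more general averages
\[J=\E_x\,\E_{\mathbf{u}\in U^t}\prod_{\mathbf{a}\in\mathcal{A}}F_{\mathbf{a}}(x+\mathbf{a}\cdot\mathbf{u}),\]
where $\mathcal{A}\subset\Z^t$ is finite, together with finite sets $V_1,\dots,V_t\subset\Z$. We call $\mathbf{a}$ \textit{marked} if $a_i\in V_i$ for some $i$. We require that
\begin{enumerate}
\item $|F_{\mathbf{a}}|\ll\nu$ for all $\mathbf{a}\in\mathcal{A}$;
\item $F_{\mathbf{a}}$ is $\nu$ or $\nu-1$ for every unmarked $\mathbf{a}\in\mathcal{A}$;
\item $F_{\mathbf{a}}=\nu-1$ for at least one unmarked $\mathbf{a}\in\mathcal{A}$.
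\end{enumerate}
Since $|\nu-1|\le\nu$, the average in the lemma is of this type, with $V_1=S$, $V_2=S'$ and $\#\mathcal{A}\le 2n+1$.

Suppose that some $V_i$ is non-empty. After reordering the coordinates we may take $v\in V_t$. Write $\mathbf{a}=(\mathbf{a}^*,a_t)$ and replace $x$ by $x-vu_t$. The factors with $a_t=v$ are now independent of $u_t$. We bound each of them by $O(\nu)$, and apply the Cauchy--Schwarz inequality in $x,u_1,\dots,u_{t-1}$, using the product of these copies of $\nu$ as a weight. If $\#\mathcal{A}\le q$, this weight has bounded average by (M1). We obtain $J^2\ll J'$, where $J'$ is an average over $G\times U^{t+1}$ with the following points and functions.
\begin{itemize}
\item Each $\mathbf{a}$ with $a_t=v$ gives the point $(\mathbf{a}^*,0,0)$, carrying $\nu$.
\item Each $\mathbf{a}$ with $a_t\ne v$ gives the points $(\mathbf{a}^*,a_t-v,0)$ and $(\mathbf{a}^*,0,a_t-v)$, both carrying $F_{\mathbf{a}}$.
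\end{itemize}
These points are distinct. We keep $V_1,\dots,V_{t-1}$, and use the set $\{v'-v:v'\in V_t,\ v'\ne v\}$ for each of the last two coordinates. This set does not contain $0$. So the two copies of a point with $a_t\ne v$ are marked exactly when that point was marked, and $J'$ again satisfies (1)--(3).

This step at most doubles $\#\mathcal{A}$, and it reduces $\sum_i(2^{\#V_i}-1)$ by $1$. After fewer than $2^{n+1}$ steps all of the $V_i$ are empty, and we have $\#\mathcal{A}\le q$ throughout. In the final average every function is $\nu$ or $\nu-1$, and $\nu-1$ occurs. Expanding it and applying (M1) shows that it is $o(1)$.
\end{proof}

We now pass to a limit. Fix a non-principal ultrafilter on the indices $C$. For a function $\Phi$ on $G\times U$, let $\EE\Phi$ be the limit of $\E_{x,u}\Phi(x,u)$ along this ultrafilter. Functions on $G$ are regarded as functions on $G\times U$, and we put $T\Phi(x,u)=\Phi(x+u,u)$.

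The bounded functions on the disjoint union of the sets $G_C\times U_C$ are the continuous functions on its Stone--\v{C}ech compactification $\Omega$. By the Riesz representation theorem, $\EE$ defines a probability measure on $\Omega$. The operator $T$ comes from an invertible measure-preserving map of $\Omega$.

Let $\mathcal{B}$ be the algebra of bounded functions depending only on $x$, and let $\mathcal{L}$ be its closure in $L^2(\Omega)$. We give $\Omega$ the $\sigma$-algebra generated by the functions $T^sF$ with $s\in\Z$ and $F\in\mathcal{B}$. A \textit{cylinder function} is a finite product $\prod_{s\in S}T^sF_s$ with all $F_s\in\mathcal{B}$. We call it an \textit{$n$-test} if $\#S\le n$ and $0\notin S$. The empty product is allowed.

For each $n$, choose $q_1(n)\ge q_0(n)$ such that $f\ll_q\nu_q$ for all $q\ge q_1(n)$. The next lemma uses the second moment step from the densification method of Conlon, Fox and Zhao \cite{CFZ}.

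\begin{lmm}\label{lmm:Model}
For every $n\ge1$ there is a constant $K_n$ with the following property. Each tame function $g$ has a model $g_n\in\mathcal{L}$ such that
\begin{equation}\label{eq:Model}
\Bigl|\EE(g-F)\prod_{s\in S}T^sF_s\Bigr|\le K_n\|g_n-F\|_2
\end{equation}
whenever $F\in\mathcal{B}$, $S\subset\Z\setminus\{0\}$, $\#S\le n$, and each $F_s$ is either $f$ or an element of $\mathcal{B}$ bounded by $1$. Moreover,
\begin{equation}\label{eq:Tests}
\EE gP=\int g_nP\qquad\text{for every $n$-test $P$.}
\end{equation}
If $0\le g\le\nu_q$ for some $q\ge q_1(n)$, then $\|g_n\|_2\le 1$.
\end{lmm}
\begin{proof}
For $S$ and $F_s$ as in the statement, put
\[D(x)=\E_u\prod_{s\in S}F_s(x+su),\qquad D^*(x)=\E_u\prod_{s\in S}\nu_{q_1(n)}(x+su).\]
Then $|D|\le K_nD^*$, where $K_n$ depends only on $n$ and $f$. By (M1) we have $\EE(D^*-1)^2=0$. So $D$ differs from its truncation to $[-K_n,K_n]$ by a function whose mean square tends to zero. We may thus regard $D$ as an element of $\mathcal{L}$ of norm at most $K_n$.

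Choose $q\ge q_1(n)$ and a constant $K$ with $|g|\le K\nu_q$. Let $\varphi$ be any finite linear combination of functions $D$. By the Cauchy--Schwarz inequality and Lemma \ref{lmm:vonNeumann},
\[|\EE g\varphi|^2\le K^2(\EE\nu_q)(\EE\nu_q\varphi^2)=K^2\EE\varphi^2=K^2\|\varphi\|_2^2.\]
Hence $\varphi\mapsto\EE g\varphi$ is a well-defined linear functional of norm at most $K$ on a subspace of $\mathcal{L}$. We let $g_n$ be the element of the closure of this subspace which represents it. This gives \eqref{eq:Tests} and the bound for $\|g_n\|_2$. The left side of \eqref{eq:Model} is $|\int(g_n-F)D|$, so \eqref{eq:Model} also follows.
\end{proof}

We quote two results which hold for any invertible measure-preserving transformation of a probability space. We write $\E_{c\le K}$ for the average over $1\le c\le K$.
\begin{itemize}
\item (Host and Kra \cite{HostKra}, Ziegler \cite{Ziegler}.) For distinct non-zero integers $a_i$ and $\Phi_i\in L^\infty$, the averages $\E_{c\le K}\prod_{i=1}^rT^{a_ic}\Phi_i$ converge in $L^2$ as $K\to\infty$.
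\item (Furstenberg \cite{Furstenberg}.) Put
\[\Theta(\Phi_0,\dots,\Phi_{k-1})=\lim_{K\to\infty}\E_{c\le K}\int\prod_{j=0}^{k-1}T^{jc}\Phi_j.\]
If $\Phi\in L^\infty$ is non-negative and $\int\Phi>0$, then $\Theta(\Phi,\dots,\Phi)>0$.
\end{itemize}

From now on let $r=2k-2$, let $a_1,\dots,a_r$ be the integers $\pm1,\dots,\pm(k-1)$, and put $n_0=2^r-1\ge k$. We call the $L^2$ limit above the \textit{dual} of $\Phi_1,\dots,\Phi_r$. Let $\mathcal{Z}$ be the $\sigma$-algebra generated by the duals of cylinder functions, and let $\pi$ be conditional expectation with respect to $\mathcal{Z}$.

Cylinder functions span a dense subspace of $L^{2r}$, so by H\"older's inequality the dual of any bounded functions is $\mathcal{Z}$-measurable. For each $j$, the quantity $\Theta(\Phi_0,\dots,\Phi_{k-1})$ is the integral of $\Phi_j$ against such a dual. Therefore
\begin{equation}\label{eq:Characteristic}
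\Theta(\Phi_0,\dots,\Phi_{k-1})=\Theta(\pi\Phi_0,\dots,\pi\Phi_{k-1}).
\end{equation}

The next lemma shows that on $\mathcal{L}$ the projection $\pi$ is determined by tests of one fixed length. This is what removes the circularity described in the introduction.

\begin{lmm}\label{lmm:Uniform}
If $H\in\mathcal{L}$ is orthogonal to every $n_0$-test, then $\pi H=0$.
\end{lmm}
\begin{proof}
We claim that, for $0\le j\le r$ and every $(2^{r-j}-1)$-test $P$,
\begin{equation}\label{eq:Claim}
\lim_{K\to\infty}\ \sup_{\|\Phi_i\|_\infty\le 1}\Bigl|\E_{c\le K}\int HP\prod_{i=1}^jT^{a_ic}\Phi_i\Bigr|=0.
\end{equation}
For $j=0$ this is the hypothesis. Let $j\ge 1$, assume the claim for $j-1$, and put
\[v_c=T^{-a_jc}(HP)\prod_{i<j}T^{(a_i-a_j)c}\Phi_i.\]
The integral in \eqref{eq:Claim} equals $\int v_c\Phi_j$, and $\|v_c\|_2\le\|HP\|_2$. For $K'\le K$, van der Corput's inequality gives
\begin{equation}\label{eq:vdC}
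\|\E_{c\le K}v_c\|_2^2\le\E_{h_1,h_2\le K'}\E_{c\le K}\int v_cv_{c+h_1-h_2}+O_{H,P}(K'/K).
\end{equation}
Here
\begin{equation}\label{eq:Inner}
\int v_cv_{c+h}=\int HP\cdot T^{-a_jh}(HP)\prod_{i<j}T^{a_ic}\bigl(\Phi_i\cdot T^{(a_i-a_j)h}\Phi_i\bigr).
\end{equation}
We replace the second occurrence of $H$ by some $F\in\mathcal{B}$. The error is at most $\|P\|_\infty^2\|H\|_2\|H-F\|_2$, which can be made arbitrarily small because $H\in\mathcal{L}$.

For all $h$ outside a finite set depending only on $P$ and $a_j$, the function $P\cdot T^{-a_jh}(FP)$ is a $(2^{r-j+1}-1)$-test. For such $h$ the inductive hypothesis shows that the average of \eqref{eq:Inner} over $c\le K$ tends to $0$, uniformly in the $\Phi_i$. Letting $K\to\infty$ and then $K'\to\infty$ in \eqref{eq:vdC} proves the claim.

Now consider a product of $m$ duals. Its integral against $H$ is
\[\lim_{K\to\infty}\E_{c_1,\dots,c_m\le K}\int H\prod_{i=1}^r\prod_{l=1}^mT^{a_ic_l}\Phi_{i,l}.\]
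The limit is unchanged if we add $h$ to every $c_l$ and average over $h\le K'$, with $K'$ fixed. For given $c_1,\dots,c_m$, the resulting expression is
\[\E_{h\le K'}\int H\prod_{i=1}^rT^{a_ih}\Bigl(\prod_{l=1}^mT^{a_ic_l}\Phi_{i,l}\Bigr).\]
By \eqref{eq:Claim} with $j=r$ and $P=1$, this tends to $0$ as $K'\to\infty$, uniformly in the $c_l$. So $H$ is orthogonal to all polynomials in duals, and these are dense in $L^2(\mathcal{Z})$.
\end{proof}

For tame $g$ we define $\hat g=\pi g_n$, with any $n\ge n_0$. By \eqref{eq:Tests} and Lemma \ref{lmm:Uniform}, this is independent of $n$ and linear in $g$. We also have $\int\hat g=\EE g$.

\begin{lmm}\label{lmm:Positive}
If $g\ge 0$ is tame, then $\hat g\ge 0$. Moreover $\hat f\in L^\infty$.
\end{lmm}
\begin{proof}
Let $\psi$ be a polynomial in duals of cylinder functions. Define $\psi_K$ by replacing each of these duals with the corresponding average over $c_0<c\le K$. The $\psi_K$ are uniformly bounded functions on $G\times U$, and $\psi_K\to\psi$ in $L^2$.

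Since all $a_i\ne 0$, we can choose $c_0$ so large that every factor $T^sF$ occurring in $\psi_K$ has $s\ne0$. Then $\psi_K^2$ is a linear combination of $n$-tests, for some $n\ge n_0$ which depends on $\psi$ but not on $K$. By \eqref{eq:Tests},
\[\int\hat g\psi^2=\int g_n\psi^2=\lim_{K\to\infty}\int g_n\psi_K^2=\lim_{K\to\infty}\EE g\psi_K^2\ge 0.\]
Such polynomials $\psi$ are dense in $L^4(\mathcal{Z})$, and $\hat g\in L^2(\mathcal{Z})$. Hence $\hat g\ge 0$.

For the second statement, take $q=q_1(n_0)$ and a constant $K_0>0$ with $f\le K_0\nu_q$. For $\epsilon>0$ let $\nu'$ be given by (M2). We may replace $\nu'$ by $\max(\nu',f/K_0)$, and so assume that $f\le K_0\nu'$. Let $\omega_\epsilon$ be the model of $\nu'$ from Lemma \ref{lmm:Model} with $n=n_0$. Then $\|\omega_\epsilon\|_2\le 1$. The first statement, applied to $K_0\nu'-f$, gives
\begin{equation}\label{eq:Upper}
\hat f\le K_0\,\pi\omega_\epsilon.
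\end{equation}
For every $n_0$-test $P$, Lemma \ref{lmm:vonNeumann} with $S'$ empty shows that
\[\int\omega_\epsilon P=\EE\nu'P=\EE\nu_qP+O_P(\epsilon)=\int P+O_P(\epsilon).\]
Let $\omega\in\mathcal{L}$ be a weak limit of the $\omega_\epsilon$ along a sequence $\epsilon\to 0$. Then $\omega-1$ is orthogonal to every $n_0$-test, so $\pi\omega=1$ by Lemma \ref{lmm:Uniform}. Taking the weak limit in \eqref{eq:Upper} gives $\hat f\le K_0$.
\end{proof}

We can now finish the proof. Let $\epsilon>0$. Since $f_{n_0}\in\mathcal{L}$, we can choose $F_0,\dots,F_{k-1}\in\mathcal{B}$ in turn so that
\begin{equation}\label{eq:Hierarchy}
\|f_{n_0}-F_j\|_2\prod_{i<j}\bigl(1+\sup|F_i|\bigr)\le\epsilon\qquad(0\le j<k).
\end{equation}
In the product $\prod_jT^{jc}f$ we replace the $j$th copy of $f$ by $F_j$, for $j=0,\dots,k-1$ in order. At each stage we translate the position being replaced to $0$, and apply \eqref{eq:Model} and \eqref{eq:Hierarchy}. This gives
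\begin{equation}\label{eq:Replace}
\EE\prod_{j=0}^{k-1}T^{jc}f=\int\prod_{j=0}^{k-1}T^{jc}F_j+O(\epsilon)
\end{equation}
for every $c\ge 1$. The implied constant is independent of $c$ and $\epsilon$.

We have $\|\pi F_j\|_\infty\le\sup|F_j|$ and $\|\hat f-\pi F_j\|_2\le\|f_{n_0}-F_j\|_2$, and $\hat f$ is bounded. So the same telescoping, together with \eqref{eq:Characteristic}, shows that
\[\Theta(F_0,\dots,F_{k-1})=\Theta(\pi F_0,\dots,\pi F_{k-1})=\Theta(\hat f,\dots,\hat f)+O(\epsilon).\]
Averaging \eqref{eq:Replace} over $c$ and then letting $\epsilon\to0$, we obtain
\begin{equation}
\lim_{K\to\infty}\E_{c\le K}\,\EE\prod_{j=0}^{k-1}T^{jc}f=\Theta(\hat f,\dots,\hat f).
\end{equation}
By Lemma \ref{lmm:Positive} the function $\hat f$ is bounded and non-negative, and $\int\hat f=\EE f>0$. The right side is therefore positive by Furstenberg's theorem. Hence $\EE\prod_jT^{jc}f>0$ for some $c\ge 1$, which proves Theorem \ref{thrm:Transfer}.

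\begin{thebibliography}{99}
\bibitem{Bergelson} V. Bergelson, Weakly mixing PET, \textit{Ergodic Theory Dynam. Systems} 7 (1987), 337--349.
\bibitem{Chen} J. R. Chen, On the representation of a larger even integer as the sum of a prime and the product of at most two primes, \textit{Sci. Sinica} 16 (1973), 157--176.
\bibitem{CFZ} D. Conlon, J. Fox and Y. Zhao, A relative Szemer\'edi theorem, \textit{Geom. Funct. Anal.} 25 (2015), 733--762.
\bibitem{Furstenberg} H. Furstenberg, Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions, \textit{J. Analyse Math.} 31 (1977), 204--256.
\bibitem{GTChen} B. Green and T. Tao, Restriction theory of the Selberg sieve, with applications, \textit{J. Th\'eor. Nombres Bordeaux} 18 (2006), 147--182.
\bibitem{GT} B. Green and T. Tao, The primes contain arbitrarily long arithmetic progressions, \textit{Ann. of Math.} 167 (2008), 481--547.
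\bibitem{GTLinear} B. Green and T. Tao, Linear equations in primes, \textit{Ann. of Math.} 171 (2010), 1753--1850.
\bibitem{HRY} R. Han, Y. Rahimi and F. Yang, Primes with restricted-digit differences, arXiv:2609.05810.
\bibitem{HostKra} B. Host and B. Kra, Nonconventional ergodic averages and nilmanifolds, \textit{Ann. of Math.} 161 (2005), 397--488.
\bibitem{MaynardAlmost} J. Maynard, Bounded length intervals containing two primes and an almost-prime, \textit{Bull. Lond. Math. Soc.} 45 (2013), 753--764.
\bibitem{MaynardGaps} J. Maynard, Small gaps between primes, \textit{Ann. of Math.} 181 (2015), 383--413.
\bibitem{PintzTwin} J. Pintz, Are there arbitrarily long arithmetic progressions in the sequence of twin primes?, in \textit{An Irregular Mind}, Bolyai Soc. Math. Stud. 21 (2010), 525--559.
\bibitem{PintzPatterns} J. Pintz, Patterns of primes in arithmetic progressions, in \textit{Number Theory: Diophantine Problems, Uniform Distribution and Applications}, Springer (2017), 369--379.
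\bibitem{Shao1} X. Shao, Narrow arithmetic progressions in the primes, arXiv:1509.04955.
\bibitem{Shao2} X. Shao, Narrower arithmetic progressions in the primes, arXiv:2611.23488.
\bibitem{TZPoly} T. Tao and T. Ziegler, The primes contain arbitrarily long polynomial progressions, \textit{Acta Math.} 201 (2008), 213--305.
\bibitem{TZNarrow} T. Tao and T. Ziegler, Narrow progressions in the primes, arXiv:1409.1327.
\bibitem{Zhang} Y. Zhang, Bounded gaps between primes, \textit{Ann. of Math.} 179 (2014), 1121--1174.
\bibitem{Zhou} B. Zhou, The Chen primes contain arbitrarily long arithmetic progressions, \textit{Acta Arith.} 138 (2009), 301--315.
\bibitem{Ziegler} T. Ziegler, Universal characteristic factors and Furstenberg averages, \textit{J. Amer. Math. Soc.} 20 (2007), 53--97.
\end{thebibliography}
\end{document}
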